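\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\Dir}{\mathcal{D}_\sigma}
\newcommand{\Neu}{\mathcal{N}_\sigma}
\newcommand{\Har}{\mathcal{H}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Approximate boundary controllability via Rellich's inequality]{Approximate boundary controllability\\ with inverse square potential wells\\ via Rellich's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

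\begin{abstract}
Shao and Vergara proved that a heat equation on a bounded $C^2$ domain, with potential $\sigma$ times the inverse square of the distance to the boundary, is approximately controllable from any open piece of the boundary whenever $-\frac34 < \sigma < \frac14$.
We give a short, self-contained proof of their theorem at full strength.
The original argument builds a parabolic Carleman estimate around the singular potential.
Here the potential is only an error term: an exact identity for the Laplacian shows that Rellich's inequality, with its sharp constant $\frac34$, survives the insertion of a classical Carleman weight, and $|\sigma| < \frac34$.

\smallskip

\noindent \textbf{Keywords.} Approximate controllability, Hardy potentials, Rellich inequality, Carleman estimates, unique continuation.
\end{abstract}

\maketitle

\section{Introduction} \label{S.intro}

The domain is fixed once and for all as follows:

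\begin{assumption} \label{ass.domain}
$\Omega$ is a bounded connected open subset of $\R^n$ whose boundary $\Gamma$ is of class $C^2$.
We write $d$ for the distance to $\Gamma$, and $\nu$ for the inward unit normal.
\end{assumption}

We are concerned with steering solutions of
\begin{equation}
\label{eq.v} -\partial_t v + \Delta_\sigma v + Y \cdot \nabla v + W v = 0 \text{,} \qquad \Delta_\sigma := \Delta + \sigma d^{-2} \text{,}
\end{equation}
on $(0,T) \times \Omega$, by acting on a small part of $\Gamma$.
The difficulty is that the control acts exactly where the potential blows up.
Shao and Vergara \cite{SV} showed that approximate controllability nevertheless holds, with no geometric condition on $\Omega$ or on the control region.
The purpose of this article is to give a simpler proof of that theorem.

\subsection{Boundary asymptotics}

The strength of the potential is restricted as in \cite{SV}:

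\begin{assumption} \label{ass.sigma}
We have $-\frac34 < \sigma < \frac14$. Equivalently, $\sigma = \kappa(1-\kappa)$ with $|\kappa| < \frac12$.
\end{assumption}

The model equation $g'' + \sigma s^{-2} g = 0$ has the solutions $s^\kappa$ and $s^{1-\kappa}$.
The two boundary traces of \cite{ESV, SV} pick out the corresponding branches:

\begin{definition} \label{def.traces}
Given $\phi$ on $\Omega$, let $g(s)$ be the function $x \mapsto \phi(x + s\nu(x))$ on $\Gamma$.
The Dirichlet and Neumann traces of $\phi$ are the following limits in $L^2(\Gamma)$, when they exist:
\[
\Dir \phi := \lim_{s \searrow 0} s^{-\kappa} g(s) \text{,} \qquad \Neu \phi := \lim_{s \searrow 0} s^{2\kappa} (s^{-\kappa} g)'(s) \text{.}
\]
\end{definition}

\subsection{Main results}

The lower-order coefficients are taken from the class below.

\begin{definition} \label{def.Z}
$\mathcal{Z}$ is the set of pairs $Y: \Omega \to \R^n$, $W: \Omega \to \R$ such that $Y$, $d \, (\nabla \cdot Y)$, and $d \, W$ belong to $L^\infty(\Omega)$.
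\end{definition}

This contains the class of \cite{SV}, where $d \, W \in L^\infty(\Omega)$ and $Y$ is $C^1$ (up to the boundary, as the estimates there require).
The theorem to be proved is \cite[Theorem 1.7]{SV}:

\begin{theorem} \label{T.main}
Under Assumptions \ref{ass.domain} and \ref{ass.sigma}, let $(Y,W) \in \mathcal{Z}$, let $T > 0$, and let $\omega \subseteq \Gamma$ be open and nonempty.
For all $v_0, v_T \in H^{-1}(\Omega)$ and $\epsilon > 0$, there is a control $v_d \in L^2((0,T) \times \Gamma)$, with support in $(0,T) \times \omega$, for which the solution of \eqref{eq.v} with $v(0) = v_0$ and $\Dir v = v_d$ obeys
\[
\| v(T) - v_T \|_{H^{-1}(\Omega)} \leq \epsilon \text{.}
\]
\end{theorem}

By duality, this amounts to unique continuation from $(0,T) \times \omega$ for the equation
\begin{equation}
\label{eq.u} \partial_t u + A_\sigma u = 0 \text{,} \qquad A_\sigma := \Delta_\sigma + X \cdot \nabla + V \text{,}
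\end{equation}
where $X := -Y$ and $V := W - \nabla \cdot Y$; see Theorem \ref{T.UC}.
Note that $X$ and $d \, V$ are bounded.

\subsection{Well-posedness}

As in \cite{SV}, solutions of \eqref{eq.v} are understood by transposition.
We construct them, together with the Neumann trace, in Section \ref{S.wp}, so no result of \cite{SV} is used.
The tools we quote are Hardy's inequality, the tubular neighborhood of a $C^2$ boundary, interior $H^2$-regularity for the Laplacian, and basic semigroup theory.
In particular, we quote no Carleman estimate and no unique continuation theorem.

\subsection{Ideas of the proof}

Since $\sigma d^{-2}$ scales like the Laplacian, \cite{SV} makes it part of the principal operator.
This leads to a singular Carleman weight, with an exponent chosen according to the sign of $\sigma$, to a long pointwise computation, and to several boundary terms whose limits must be justified separately.
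We avoid all of these in three steps.

First, a solution with both traces zero on $\omega$ can be extended by zero across $\omega$, and the extension is locally in $H^2$ (Proposition \ref{P.extension}).
From then on there are no boundary terms.

Second, an integral transform in $t$ turns \eqref{eq.u} into an elliptic equation in $n+1$ variables.
All that we retain of this equation is the inequality
\[
|\Delta U| \leq |\sigma| d^{-2} |U| + K ( |\nabla U| + d^{-1} |U| ) \text{.}
\]

The third step is the main one.
Take logarithmic polar coordinates $(s, \theta)$ about the center of an exterior ball, and conjugate the Laplacian by $e^{-\lambda s}$.
The squared $L^2$-norm of the result, applied to a function $z$, is an exact sum of squares, one of which is $\| \partial_s^2 z \|^2$ \emph{with coefficient $1$ for every $\lambda$}.
Rellich's inequality $\frac34 \| y^{-2} z \| \leq \| \partial_s^2 z \|$, applied on each ray with $y$ measured from the point where the ray crosses the boundary, then absorbs any potential bounded by $a d^{-2}$ with $a < \frac34$.
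Neither the sign of the potential nor its derivatives play a role, and the weight does not depend on $\sigma$.
The same lemma also gives unique continuation in the interior.

\begin{remark}
The second step uses that $Y$ and $W$ do not depend on time, as is assumed in \cite{SV}.
We do not recover the parabolic Carleman estimate of \cite{SV}, which is of interest apart from Theorem \ref{T.main}.
\end{remark}

\subsection{Previous results}

In one dimension, null controllability from the singular endpoint is due to Biccari \cite{Biccari}.
In higher dimensions, Biccari and Zuazua \cite{BZ} obtained null controllability from the interior, and Enciso, Shao, and Vergara \cite{ESV} obtained it from the whole boundary, for convex $\Omega$ and $-\frac34 < \sigma < 0$.
Boundary observability for the corresponding wave equations is studied in \cite{JS, Wei}.
The closest work is \cite{SV}, which contains the only earlier proof of Theorem \ref{T.main} that we know of.
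Our construction of the Neumann trace follows its outline: tangential difference quotients, then integration in the normal direction.

Several other ingredients are borrowed.
On the half-line, Alekseeva and Ananieva \cite{AA} used Rellich's inequality to treat $\sigma s^{-2}$, for $|\sigma| < \frac34$, as a perturbation of $\partial_s^2$ on $H^2_0$; see Derezi\'nski and Georgescu \cite{DG} for an account and a complete result.
Proposition \ref{P.extension} is a local, multidimensional version of their description of the minimal domain.
Reducing parabolic to elliptic unique continuation for autonomous equations is an old idea \cite{IY, LO, Lin}, which we implement with Bochner's subordination formula \cite{Bochner}.
The weights $|x|^{-\lambda}$ go back to Carleman \cite{Carleman}, and the duality arguments are standard \cite{TW}.
Our contribution is to combine these weights with the sharp Rellich inequality, in Theorem \ref{T.Carleman} and Lemma \ref{L.local}.

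\subsection{Outline of the paper}

Section \ref{S.wp} constructs the traces, the zero extension, and the solutions.
Section \ref{S.carleman} contains the Carleman estimate and the local uniqueness lemma, and can be read on its own.
Unique continuation for \eqref{eq.u} is deduced in Section \ref{S.uc}, and Theorem \ref{T.main} in Section \ref{S.control}.

\section{Well-Posedness} \label{S.wp}

We need the following pair of mutually adjoint problems, labeled as in \cite{SV}.

\begin{problem}[OI]
Given $u_T$ and $F$, find $u$ with $(\partial_t + A_\sigma) u = F$ on $(0,T) \times \Omega$, with $u(T) = u_T$, and with $\Dir u = 0$.
\end{problem}

\begin{problem}[C]
Given $v_0$ and $v_d$, find $v$ satisfying \eqref{eq.v}, with $v(0) = v_0$ and $\Dir v = v_d$.
\end{problem}

\subsection{Preliminaries}

Let $\rho$ be the signed distance to $\Gamma$, equal to $d$ in $\Omega$.
By \cite[\S 14.6]{GT}, there is $\delta_0 > 0$ such that $\rho$ is $C^2$ on $\{ |\rho| < 2\delta_0 \}$, and $(x,s) \mapsto x + s\nu(x)$ is a $C^1$-diffeomorphism from $\Gamma \times (-2\delta_0, 2\delta_0)$ onto this set.
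In these coordinates, $\rho = s$ and $D := \nabla \rho \cdot \nabla = \partial_s$.
We set $\mathcal{C} := \{ 0 < \rho < \delta_0 \}$.

For $\alpha > -\frac12$, define
\[
\Har_\alpha f(s) := s^{-\alpha-1} \int_0^s r^\alpha f(r) \, dr = \int_0^1 r^\alpha f(rs) \, dr \text{.}
\]
Minkowski's inequality gives the one-dimensional Hardy inequality
\begin{equation}
\label{eq.hardy1} \| \Har_\alpha f \|_{L^2(0,\ell)} \leq ( \alpha + \tfrac12 )^{-1} \| f \|_{L^2(0,\ell)} \text{,} \qquad 0 < \ell \leq \infty \text{.}
\end{equation}
On $\Omega$, we use the Hardy inequality of Brezis and Marcus \cite{BM}: for some $C = C(\Omega)$,
\begin{equation}
\label{eq.hardy} \tfrac14 \int_\Omega d^{-2} \phi^2 \leq \int_\Omega |\nabla \phi|^2 + C \int_\Omega \phi^2 \text{,} \qquad \phi \in H^1_0(\Omega) \text{.}
\end{equation}
As $\sigma < \frac14$, the form $q(\phi,\psi) := \int_\Omega ( \nabla \phi \cdot \nabla \psi - \sigma d^{-2} \phi \psi )$ is bounded on $H^1_0(\Omega)$ and satisfies
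\begin{equation}
\label{eq.coercive} \| \phi \|_{H^1}^2 \lesssim q(\phi,\phi) + C \| \phi \|_{L^2}^2
\end{equation}
for some $C$.
Hence $\Delta_\sigma$ is self-adjoint and bounded above on $L^2(\Omega)$, with form domain $H^1_0(\Omega)$ and domain
\[
\Dom := \{ \phi \in H^1_0(\Omega) \mid \Delta_\sigma \phi \in L^2(\Omega) \} \text{,} \qquad \| \phi \|_\Dom := \| \phi \|_{H^1} + \| \Delta_\sigma \phi \|_{L^2} \text{.}
\]
By interior regularity, $\Dom$ embeds continuously in $H^2_{\mathrm{loc}}(\Omega)$.

\subsection{Elliptic properties}

Near $\Gamma$, elements of $\Dom$ satisfy an ordinary differential equation along the normals:

\begin{lemma} \label{L.normal}
If $\phi \in \Dom$, then $f := D^2 \phi + \sigma d^{-2} \phi$ satisfies $\| f \|_{L^2(\mathcal{C})} \lesssim \| \phi \|_\Dom$.
\end{lemma}

\begin{proof}
Fix $\zeta \in C^\infty_c(-2\delta_0, 2\delta_0)$ equal to $1$ on $[-\delta_0, \delta_0]$, and let $Z_i := \zeta(\rho) ( \partial_i - \partial_i \rho \, D )$.
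This is a compactly supported $C^1$ vector field with $Z_i \rho = 0$.
Its flow $\Phi_h$ therefore preserves $\Omega$ and $d$, and has Jacobian matrix $I + O(|h|)$.
For $\psi \in H^1_0(\Omega)$ and $|h| \leq 1$, we have $\| \psi \circ \Phi_h - \psi \|_{L^2} \lesssim |h| \| \psi \|_{H^1}$.
A change of variables and \eqref{eq.hardy} then give
\begin{align*}
q( \phi \circ \Phi_h - \phi, \psi ) &= q( \phi, \psi \circ \Phi_{-h} - \psi ) + O( |h| \| \phi \|_{H^1} \| \psi \|_{H^1} ) \\
&= O( |h| \| \phi \|_\Dom \| \psi \|_{H^1} ) \text{,}
\end{align*}
where the last step uses $q(\phi, \cdot) = -( \Delta_\sigma \phi, \cdot )_{L^2}$.
Taking $\psi := \phi \circ \Phi_h - \phi$ and using \eqref{eq.coercive}, we find $\| \psi \|_{H^1} \lesssim |h| \| \phi \|_\Dom$.
Dividing by $|h|$ and letting $h \to 0$ yields $\| Z_i \phi \|_{H^1} \lesssim \| \phi \|_\Dom$.

On $\mathcal{C}$, we have $\nabla \phi = ( Z_1 \phi, \dots, Z_n \phi ) + (D\phi) \nabla d$.
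Taking the divergence gives
\[
f = \Delta_\sigma \phi - \sum_{i=1}^n \partial_i Z_i \phi - \Delta d \, D\phi \text{,}
\]
and each term on the right is bounded in $L^2(\mathcal{C})$ by a multiple of $\| \phi \|_\Dom$.
\end{proof}

\begin{proposition} \label{P.trace}
If $\phi \in \Dom$, then $\Dir \phi = 0$, the trace $\Neu \phi$ exists, and $\| \Neu \phi \|_{L^2(\Gamma)} \lesssim \| \phi \|_\Dom$.
\end{proposition}

\begin{proof}
Let $g$ be as in Definition \ref{def.traces}, and view $f$ from Lemma \ref{L.normal} in the same way, as a function of $s \in (0,\delta_0)$ with values in $L^2(\Gamma)$.
Since $\phi \in H^1_0(\Omega)$, we have $\| g(s) \|_{L^2(\Gamma)} \lesssim s^{1/2} \| \phi \|_{H^1}$.
As $\kappa < \frac12$, this gives $\Dir \phi = 0$.

Next, $N := s^{2\kappa} (s^{-\kappa} g)'$ satisfies
\begin{equation}
\label{eq.N} N' = s^\kappa ( g'' + \sigma s^{-2} g ) = s^\kappa f \text{.}
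\end{equation}
As $\kappa > -\frac12$, the Cauchy--Schwarz inequality gives $\int_0^{\delta_0} \| N' \|_{L^2(\Gamma)} \, ds \lesssim \| \phi \|_\Dom$.
Thus $N$ has a limit at $s = 0$.
Since also $\int_{\delta_0/2}^{\delta_0} \| N \|_{L^2(\Gamma)} \, ds \lesssim \| \phi \|_{H^1}$, we get $\sup_s \| N(s) \|_{L^2(\Gamma)} \lesssim \| \phi \|_\Dom$.
\end{proof}

Consequently, for a nonempty open $\omega \subseteq \Gamma$, the space
\[
\Dom_\omega := \{ \phi \in \Dom \mid \Neu \phi = 0 \text{ on } \omega \}
\]
is closed in $\Dom$.
Its elements do not see the boundary along $\omega$:

\begin{proposition} \label{P.extension}
Each $x_0 \in \omega$ is the center of a ball $B \subseteq \R^n$ such that extension by zero outside $\Omega$ defines a bounded map $\Dom_\omega \to H^2(B)$.
\end{proposition}

\begin{proof}
Let $\phi \in \Dom_\omega$.
On $\omega$, both $N$ and $s^{-\kappa} g$ vanish at $s = 0$, so integrating \eqref{eq.N} twice gives
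\[
s^{-\kappa-1} N = \Har_\kappa f \text{,} \qquad s^{-2} g = \Har_{1-\kappa} \Har_\kappa f \text{.}
\]
Let $B'$ be a ball about $x_0$ inside $\{ x + s\nu(x) \mid x \in \omega, \ |s| < \delta_0 \}$.
By \eqref{eq.hardy1} and Lemma \ref{L.normal}, $d^{-2} \phi$, and hence also $\Delta \phi$, is bounded in $L^2(B' \cap \Omega)$ by a multiple of $\| \phi \|_\Dom$.

Fix a smooth $\xi$ that vanishes on $(-\infty, 1]$ and equals $1$ on $[2,\infty)$.
Given $\psi \in C^\infty_c(B')$, the function $\psi_\varepsilon := \xi(d/\varepsilon) \psi$ on $\Omega$ lies in $C^2_c(B' \cap \Omega)$, so $\int_\Omega \phi \, \Delta \psi_\varepsilon = \int_\Omega \psi_\varepsilon \, \Delta \phi$.
Since $|\Delta \psi_\varepsilon| \lesssim d^{-2}$ uniformly in $\varepsilon$, dominated convergence gives $\int_\Omega \phi \, \Delta \psi = \int_\Omega \psi \, \Delta \phi$.
In other words, on $B'$, the Laplacian of the zero extension of $\phi$ is the zero extension of $\Delta \phi$.
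Interior regularity on a smaller ball $B$ finishes the proof.
\end{proof}

\subsection{Semigroup solutions}

Problem (OI) is covered by the usual theory.

\begin{proposition} \label{P.semigroup}
$A_\sigma$, with domain $\Dom$, generates an analytic semigroup $S(t)$ on $L^2(\Omega)$, and the following hold:
\begin{enumerate}
\item[(a)] For $\phi \in L^2(\Omega)$, the map $t \mapsto S(t) \phi$ is real analytic from $(0,\infty)$ into $\Dom$. For some $\gamma \geq 0$, it satisfies $\| S(t) \phi \|_{L^2} + t \| S(t) \phi \|_\Dom \lesssim e^{\gamma t} \| \phi \|_{L^2}$.

\item[(b)] For $u_T \in H^1_0(\Omega)$ and $F \in L^2((0,T) \times \Omega)$, Problem (OI) has a unique solution in
\[
C([0,T]; H^1_0(\Omega)) \cap L^2((0,T); \Dom) \cap H^1((0,T); L^2(\Omega)) \text{.}
\]
Its norm in this space is $\lesssim \| u_T \|_{H^1} + \| F \|_{L^2}$, and it is given by
\begin{equation}
\label{eq.duhamel} u(t) = S(T-t) u_T - \int_t^T S(r-t) F(r) \, dr \text{.}
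\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq.hardy}, $L := X \cdot \nabla + V$ is bounded from $H^1_0(\Omega)$ to $L^2(\Omega)$.
By \eqref{eq.coercive}, it is then $\Delta_\sigma$-bounded with relative bound zero.
Such a perturbation of a generator of an analytic semigroup is again one, with the same domain \cite[Theorem III.2.10]{EN}.
Part (a) lists general properties of analytic semigroups \cite[\S II.4]{EN}.

When $L = 0$, part (b) follows from the spectral theorem.
In general, write the equation as $(\partial_t + \Delta_\sigma) u = F - Lu$.
On an interval $I$, we have $\| Lu \|_{L^2(I \times \Omega)} \lesssim |I|^{1/2} \| u \|_{C(I; H^1_0)}$.
The contraction principle thus solves the equation on intervals of a fixed small length, and finitely many of these cover $[0,T]$.
Formula \eqref{eq.duhamel} is Duhamel's principle.
\end{proof}

In particular, $S(t)$ is also a strongly continuous semigroup on $H^1_0(\Omega)$.
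Moreover, by Proposition \ref{P.trace}, the solution in (b) satisfies
\begin{equation}
\label{eq.hidden} \| u(0) \|_{H^1} + \| \Neu u \|_{L^2((0,T) \times \Gamma)} \lesssim \| u_T \|_{H^1} + \| F \|_{L^2} \text{.}
\end{equation}

\subsection{Dual solutions}

We write $\langle \cdot, \cdot \rangle$ for the pairing of $H^{-1}(\Omega)$ with $H^1_0(\Omega)$.

\begin{definition} \label{def.dual}
A \emph{solution} of Problem (C) is a function $v$ in $C([0,T]; H^{-1}(\Omega)) \cap L^2((0,T) \times \Omega)$ such that
\begin{equation}
\label{eq.dual} \int_{(0,T) \times \Omega} F v = - \langle v_0, u(0) \rangle - \int_{(0,T) \times \Gamma} v_d \, \Neu u
\end{equation}
for each $F \in L^2((0,T) \times \Omega)$, where $u$ solves Problem (OI) with this $F$ and with $u_T = 0$.
\end{definition}

\begin{remark}
The sign of the last term is the one given by Green's formula for the inward normal.
The definition in \cite{SV} has the opposite sign.
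The two differ by the substitution $v_d \mapsto -v_d$, which does not affect Theorem \ref{T.main}.
\end{remark}

\begin{proposition} \label{P.dual}
For $v_0 \in H^{-1}(\Omega)$ and $v_d \in L^2((0,T) \times \Gamma)$, Problem (C) has exactly one solution.
It is given, for $\phi \in H^1_0(\Omega)$ and $0 \leq t \leq T$, by
\begin{equation}
\label{eq.formula} \langle v(t), \phi \rangle = \langle v_0, S(t) \phi \rangle + \int_0^t \int_\Gamma v_d(r) \, \Neu S(t-r) \phi \, dr \text{.}
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness is clear from \eqref{eq.dual}.
By \eqref{eq.hidden}, the map $\Psi \phi := \Neu S(\cdot) \phi$ is bounded from $H^1_0(\Omega)$ to $L^2((0,T) \times \Gamma)$.
If $v_d$ is extended by zero to negative times, then \eqref{eq.formula} reads
\[
v(t) = S(t)^* v_0 + \Psi^* [ v_d(t - \cdot) ] \text{.}
\]
This defines $v \in C([0,T]; H^{-1}(\Omega))$, since adjoints of strongly continuous semigroups on Hilbert spaces are strongly continuous, and translation is continuous in $L^2$.

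For $F \in C^\infty_c((0,T) \times \Omega)$, put $\phi := F(t)$ in \eqref{eq.formula} and integrate in $t$.
Fubini's theorem and \eqref{eq.duhamel} show that $\int_0^T \langle v, F \rangle \, dt$ equals the right side of \eqref{eq.dual}.
By \eqref{eq.hidden}, this is bounded by a multiple of $\| F \|_{L^2}$.
Hence $v \in L^2((0,T) \times \Omega)$, and \eqref{eq.dual} extends to all $F$ by density.
\end{proof}

\section{The Local Carleman Estimate} \label{S.carleman}

Let $m \geq 2$.
We work on the cylinder $\R \times \Sph^{m-1}$, with points $(s,\theta)$, the product metric, and the Laplacian $P := \partial_s^2 + \Delta_\theta$.
In this section, $\| \cdot \|$ and $\nabla$ denote the $L^2$-norm and gradient of the cylinder, except in the Euclidean hypothesis \eqref{eq.ineq}.

\subsection{The estimate}

The boundary enters only as the starting point of each ray.

\begin{theorem}[Carleman--Rellich estimate] \label{T.Carleman}
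Let $h$ be continuous on an open set $\Theta \subseteq \Sph^{m-1}$, and set $y := s - h(\theta)$.
Suppose $w \in H^2(\R \times \Theta)$ has compact support and vanishes on $\{ y < 0 \}$.
Then, for all $\lambda > 0$,
\begin{equation}
\label{eq.Carleman} \| e^{-\lambda s} y^{-2} w \| \leq \tfrac43 \| e^{-\lambda s} P w \| \text{,} \qquad \| e^{-\lambda s} y^{-1} \nabla w \| \leq 3 \| e^{-\lambda s} P w \| \text{.}
\end{equation}
\end{theorem}

\begin{proof}
Set $z := e^{-\lambda s} w$ and $Q := \Delta_\theta + \lambda^2$, so that $e^{-\lambda s} P w = z_{ss} + Qz + 2\lambda z_s$.
For smooth $z$ of compact support, integration by parts gives
\[
( z_{ss} + Qz, z_s ) = 0 \text{,} \qquad ( z_{ss}, Qz ) = \| \nabla_\theta z_s \|^2 - \lambda^2 \| z_s \|^2 \text{,}
\]
and both identities extend to our $z$ by density.
Therefore,
\begin{equation}
\label{eq.identity} \| e^{-\lambda s} P w \|^2 = \| z_{ss} \|^2 + 2 \| \nabla_\theta z_s \|^2 + 2 \lambda^2 \| z_s \|^2 + \| Qz \|^2 \text{.}
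\end{equation}

Each of $z$, $z_s$, $\nabla_\theta z$ lies in $H^1$ and vanishes on $\{ y < 0 \}$.
On almost every line $\R \times \{ \theta \}$, it is thus the integral of its $s$-derivative from $y = 0$.
Applying \eqref{eq.hardy1} in the variable $y$, with $\alpha = 0$ and $\alpha = 1$, we obtain
\[
\| y^{-1} f \| \leq 2 \| f_s \| \quad \text{for } f \in \{ z, z_s, \nabla_\theta z \} \text{,} \qquad \| y^{-2} z \| \leq \tfrac23 \| y^{-1} z_s \| \text{.}
\]
These combine to give Rellich's inequality $\| y^{-2} z \| \leq \frac43 \| z_{ss} \|$, and the first part of \eqref{eq.Carleman} follows from \eqref{eq.identity}.
Since $e^{-\lambda s} \nabla w = ( z_s + \lambda z, \nabla_\theta z )$, they also give
\[
\| e^{-\lambda s} y^{-1} \nabla w \| \leq 2 \big( \| z_{ss} \| + \lambda \| z_s \| + \| \nabla_\theta z_s \| \big) \leq 2\sqrt{2} \, \| e^{-\lambda s} P w \| \text{,}
\]
by the Cauchy--Schwarz inequality and \eqref{eq.identity}.
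\end{proof}

\subsection{Local uniqueness}

We now return to Euclidean space.

\begin{lemma} \label{L.local}
Let $\rho$ be any $C^2$ function near $p \in \R^m$ with $\rho(p) = 0$ and $|\nabla \rho(p)| = 1$.
Suppose $U$ is $H^2$ near $p$, vanishes on $\{ \rho < 0 \}$, and satisfies
\begin{equation}
\label{eq.ineq} |\Delta U| \leq a \rho^{-2} |U| + K ( |\nabla U| + \rho^{-1} |U| )
\end{equation}
almost everywhere on $\{ \rho > 0 \}$, for constants $0 \leq a < \frac34$ and $K \geq 0$.
Then $U$ vanishes in a neighborhood of $p$.
\end{lemma}

\begin{proof}
By Taylor's formula, if $r > 0$ is small, then $\rho < 0$ on the closed ball with center $p - r \nabla \rho(p)$ and radius $r$, except at $p$.
We translate and dilate this ball to the unit ball, and replace $\rho$ by $\rho / r$.
This changes $K$ but not $a$, and now $|p| = 1$ and $\nabla \rho(p) = p$.

Write $x = e^s \theta$, so that $\partial_s \rho = 1$ at $(0,p)$.
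Near this point, $\{ \rho = 0 \}$ is a $C^1$ graph $s = h(\theta)$, and by the choice of ball,
\begin{equation}
\label{eq.h} h(p) = 0 \text{,} \qquad h(\theta) > 0 \quad \text{for } \theta \neq p \text{.}
\end{equation}
With $y := s - h(\theta)$, the mean value theorem gives $\rho / y \to 1$ as $(s,\theta) \to (0,p)$.
Also, $PU = e^{2s} \Delta U - (m-2) \partial_s U$.
Fix $a' \in (a, \frac34)$.
It follows from \eqref{eq.ineq} that on a small neighborhood $\mathcal{O}$ of $(0,p)$, the function $U$ vanishes where $y < 0$, and for some $K'$,
\[
|PU| \leq a' y^{-2} |U| + K' |\nabla U| \quad \text{where } y > 0 \text{.}
\]

By \eqref{eq.h}, we can fix $\delta > 0$ so small that $\{ h(\theta) \leq s \leq 2\delta \}$ is a compact subset of $\mathcal{O}$, and so that
\[
\mu := \tfrac43 a' + 6 \delta K' < 1 \text{.}
\]
Let $w := \chi(s) U$, where $0 \leq \chi \leq 1$ is smooth, equals $1$ for $s \leq \delta$, and vanishes for $s \geq 2\delta$.
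Then $w$ has compact support in $\mathcal{O}$, and $0 \leq y \leq 2\delta$ on this support.
Hence
\[
|Pw| \leq a' y^{-2} |w| + 2 \delta K' y^{-1} |\nabla w| + G \text{,}
\]
where $G \in L^2$ collects the terms containing $\chi'$ or $\chi''$, and so is supported in $\{ s \geq \delta \}$.
Theorem \ref{T.Carleman} now yields
\[
\| e^{-\lambda s} Pw \| \leq \mu \| e^{-\lambda s} Pw \| + e^{-\lambda \delta} \| G \| \text{.}
\]
Absorbing the first term on the right and using \eqref{eq.Carleman} again, we see that $\| e^{\lambda(\delta - s)} y^{-2} w \|$ stays bounded as $\lambda \to \infty$.
Thus $U = w = 0$ on $\mathcal{O} \cap \{ s < \delta \}$.
\end{proof}

\begin{remark}
The lemma fails for every $a > \frac34$.
Indeed, if $\beta > \frac32$, then $U := \max(x_m, 0)^\beta$ is locally in $H^2$, and $\Delta U = \beta(\beta-1) x_m^{-2} U$ for $x_m > 0$.
\end{remark}

\section{Unique Continuation} \label{S.uc}

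Solutions of \eqref{eq.u} have the form $u(t) = S(T-t) u_T$, so the property we need can be stated in terms of the semigroup:

\begin{theorem}[Unique continuation] \label{T.UC}
Let $\omega \subseteq \Gamma$ be open and nonempty, and let $u_T \in L^2(\Omega)$.
If $\Neu S(t) u_T = 0$ on $\omega$ for almost every $t \in (0,T)$, then $u_T = 0$.
\end{theorem}

\subsection{Proof of Theorem \ref{T.UC}}

Subtracting a constant from $V$ multiplies $S(t)$ by an exponential, so we may assume $\gamma = 0$ in Proposition \ref{P.semigroup}(a).
The map $t \mapsto \Neu S(t) u_T |_\omega$ is analytic, hence $S(t) u_T \in \Dom_\omega$ for all $t > 0$.
For $\tau > 0$, define
\[
U(\tau) := \int_0^\infty k(t,\tau) \, S(t) u_T \, dt \text{,} \qquad k(t,\tau) := \frac{\tau}{2 \sqrt{\pi}} \, t^{-3/2} e^{-\tau^2/(4t)} \text{.}
\]
Locally uniformly in $\tau$, the kernel and its derivatives vanish to infinite order at $t = 0$ and are $O(t^{-3/2})$ as $t \to \infty$.
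Therefore, $U \in C^2((0,\infty); \Dom_\omega)$.
Since $\partial_\tau^2 k = \partial_t k$, an integration by parts in $t$ gives
\begin{equation}
\label{eq.elliptic} \partial_\tau^2 U + A_\sigma U = 0 \text{.}
\end{equation}
Furthermore, $\int_0^\infty k(t,1) \, dt = 1$, so dominated convergence yields
\begin{equation}
\label{eq.limit} U(\tau) = \int_0^\infty k(t,1) \, S(\tau^2 t) u_T \, dt \to u_T \quad \text{in } L^2(\Omega) \text{ as } \tau \searrow 0 \text{.}
\end{equation}
It thus suffices to prove that $U$ vanishes on $\mathcal{Q} := (0,\infty) \times \Omega \subseteq \R^{n+1}$.

We have $U \in H^2_{\mathrm{loc}}(\mathcal{Q})$, and \eqref{eq.elliptic} implies
\begin{equation}
\label{eq.final} |\Delta_{\tau,x} U| \leq |\sigma| d^{-2} |U| + K ( |\nabla_x U| + d^{-1} |U| ) \quad \text{on } \mathcal{Q} \text{.}
\end{equation}
Pick $x_0 \in \omega$.
By Proposition \ref{P.extension}, the zero extension of $U$ lies in $C^2((0,\infty); H^2(B))$, so it is $H^2$ near $(1,x_0)$.
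We apply Lemma \ref{L.local} at this point, with $m = n+1$, with $\rho$ the signed distance from $x$ to $\Gamma$, and with $a = |\sigma| < \frac34$.
We conclude that the largest open set $O \subseteq \mathcal{Q}$ on which $U$ vanishes is nonempty.

Suppose $O \neq \mathcal{Q}$.
As $\mathcal{Q}$ is connected, it contains a boundary point of $O$.
Choose $c \in O$ close to that point, and let $B_r(c)$ be the largest open ball about $c$ inside $O$.
Its boundary contains some $p \in \mathcal{Q} \setminus O$.
Since $d^{-1}$ is bounded near $p$, the inequality \eqref{eq.final} gives \eqref{eq.ineq} there, with $\rho := |\cdot - c| - r$ and $a = 0$.
Lemma \ref{L.local} shows that $p \in O$, a contradiction.
Hence $U \equiv 0$, and $u_T = 0$ by \eqref{eq.limit}. \qed

\section{Approximate Control} \label{S.control}

Only the duality argument remains.

\subsection{Proof of Theorem \ref{T.main}}

Let $\mathcal{R} \subseteq H^{-1}(\Omega)$ be the space of final states $v(T)$ of Problem (C) with zero initial data and with $v_d \in C_c((0,T) \times \omega)$.
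Suppose $u_T \in H^1_0(\Omega)$ annihilates $\mathcal{R}$.
Then \eqref{eq.formula} gives
\[
\int_0^T \int_\omega v_d(t) \, \Neu S(T-t) u_T \, dt = 0
\]
for all such $v_d$.
Thus $\Neu S(t) u_T = 0$ on $\omega$ for almost every $t \in (0,T)$, and Theorem \ref{T.UC} forces $u_T = 0$.
By the Hahn--Banach theorem, $\mathcal{R}$ is dense in $H^{-1}(\Omega)$.

We can therefore choose $v_d$ whose state in $\mathcal{R}$ is within $\epsilon$ of $v_T - S(T)^* v_0$.
By \eqref{eq.formula}, the solution with data $v_0$ and $v_d$ satisfies $\| v(T) - v_T \|_{H^{-1}(\Omega)} \leq \epsilon$. \qed

\end{document}
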